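\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimP}{\dim_{\mathrm{P}}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}

\title{Exact measure and dimension for typical random fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser proved that the dimensions of a Baire typical attractor of a random iterated function system are extremal, and gave conditions under which its Hausdorff measure is zero or its packing measure is infinite. We determine both measures for every bi-Lipschitz system and every gauge, with no doubling or separation hypothesis: the typical Hausdorff measure is locally infimal and the typical packing measure is locally supremal. Neither need be globally extremal, which answers a question of Fraser. We also compute the typical dimensions for similarities of the line whose ratios are powers of one number, allowing arbitrary overlaps, and for similarities with algebraic ratios and no exact overlaps. For these systems this extends the recent solution of the exact overlaps conjecture to a lower bound valid for every realisation.
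\end{abstract}

\section{Introduction}

This paper concerns the size of a typical random fractal, where `typical' is meant in the sense of Baire category. The subject was begun by Fraser \cite{F}, whose main theorem says that the typical Hausdorff and packing dimensions are the smallest and the largest that the system can produce. The theorem leaves three things open. It identifies the typical measures only in degenerate cases, its statement about packing measure needs a doubling gauge, and it does not say what the extremal dimensions are.

We settle the first two points in full generality. The main tool is a formula for the packing measure of a compact set as a limit of semicontinuous quantities. We then treat the third point for large classes of overlapping self-similar systems on the line, using entropy methods.

\subsection{The random model}

Fix a compact metric space $(K,d)$ and let $D=\{1,\dots,N\}$. A \emph{random iterated function system} (RIFS) is a list $\I_1,\dots,\I_N$ of non-empty finite sets of bi-Lipschitz contractions of $K$. For a finite word $w=w_1\cdots w_k$ over $D$, put
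\[
\I_w=\{S_1\circ\cdots\circ S_k : S_j\in\I_{w_j}\}.
\]
This is a set of maps, so a map arising in several ways is counted once. Give $\Omega=D^{\mathbb{N}}$ the product topology. Write $\sigma$ for the shift, $\omega|_k$ for the first $k$ letters of $\omega$, and $w^\infty$ for $www\cdots$. The attractor of $\omega\in\Omega$ is
\[
F_\omega=\bigcap_{k}\ \bigcup_{\phi\in\I_{\omega|_k}}\phi(K).
\]
For each word $w$ and each $u\in\Omega$ we have
\begin{equation}\label{inv}
F_{wu}=\bigcup_{\phi\in\I_w}\phi(F_u).
\end{equation}
In particular, $\omega\mapsto F_\omega$ is continuous in the Hausdorff metric.

\subsection{Dimension and measure}

A \emph{gauge} is a continuous non-decreasing function $G:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is \emph{doubling} if $G(2t)/G(t)$ is bounded. For $0<\delta\leq\infty$, let $\cH^G_\delta(E)$ be the infimum of $\sum_iG(|U_i|)$ over countable covers of $E$ by open sets of diameter $|U_i|\leq\delta$. The Hausdorff measure is $\cH^G=\sup_\delta\cH^G_\delta$.

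A \emph{$\delta$-packing} of $E$ is a finite family of pairs $(x_i,r_i)$ with $x_i\in E$, $0<r_i\leq\delta$ and $d(x_i,x_j)>r_i+r_j$ for $i\neq j$. Its \emph{weight} is $\sum_iG(2r_i)$, and $\cP^G_\delta(E)$ is the supremum of these weights. The packing pre-measure and the packing measure are
\[
\cP^G_0(E)=\inf_{\delta>0}\cP^G_\delta(E),\qquad
\cP^G(E)=\inf\Big\{\sum_{i=1}^\infty\cP^G_0(E_i):E\subseteq\bigcup_{i=1}^\infty E_i\Big\}.
\]
In Euclidean space this is the usual definition by disjoint closed balls. In general metric spaces there are several conventions, see \cite{Edgar}. We use radii, where \cite{F} writes diameters, so that a contraction never increases the measure. The superscript $s$ stands for the gauge $t^s$. The Hausdorff, packing, lower box and upper box dimensions are written $\dimH$, $\dimP$, $\lbd$ and $\ubd$.

\subsection{The topological approach}

A property holds for \emph{typical} $\omega$ if it holds on a residual subset of $\Omega$, that is, on a set containing a countable intersection of dense open sets. The result we improve is the following.

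\begin{thm}[{\cite[Theorem 2.1]{F}}]\label{old}
For typical $\omega$,
\begin{gather*}
\dimH F_\omega=\inf_u\dimH F_u,\qquad \lbd F_\omega=\inf_u\lbd F_u,\\
\dimP F_\omega=\ubd F_\omega=\sup_u\dimP F_u=\sup_u\ubd F_u.
\end{gather*}
If $\inf_u\cH^G(F_u)=0$, then typically $\cH^G(F_\omega)=0$. If $G$ is doubling and $\sup_u\cP^G(F_u)=\infty$, then typically $\cP^G(F_\omega)=\infty$.
\end{thm}

Fraser gave examples in which each typical measure is infimal and examples in which it is supremal, and asked whether it is always one of the two \cite[Section 5 (1)]{F}. The typical Assouad dimension was later found by Fraser, Miao and Troscheit \cite{FMT}. For gauges in the probabilistic setting, see Troscheit \cite{Tr}.

Packing measure is the harder of the two measures to handle, because of the second step in its definition. Mattila and Mauldin \cite{MM} showed that packing dimension is not even a Borel function of a compact set. Feng, Hua and Wen \cite{FHW} proved that $\cP^s=\cP^s_0$ on compact subsets of $\R^n$ with finite pre-measure, and this is used in \cite{F}. For other gauges the equality can fail, even if the gauge is doubling, as shown by Cs\"ornyei \cite{Cs}; see also \cite{WW}.

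\subsection{Overlaps}

For similarities satisfying the open set condition with a common open set, the extremal dimensions are the least and the greatest similarity dimension of the $\I_i$ \cite[Theorem 2.4]{F}. Fraser asked how to compute them in general, and whether the separation is needed \cite[Section 5 (2), (4)]{F}.

When $N=1$ and $K\subseteq\R$, this contains the exact overlaps conjecture for sets. Hochman \cite{Ho} proved that conjecture under exponential separation, and Rapaport \cite{R1} proved it for algebraic ratios. It was recently proved in full by OpenAI \cite{OA} and by Kittle and Kogler \cite{KK}; see \cite{R2} for a self-affine extension. An almost sure version of Hochman's theorem for random models is in \cite{SSS}. The deterministic theorems apply to $F_\omega$ when $\omega$ is periodic. To find the typical Hausdorff dimension one needs a lower bound for \emph{every} $\omega$.

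\section{Results}

Section \ref{general} deals with arbitrary systems and Section \ref{ss} with similarities.

\subsection{Results in the general setting}\label{general}

\begin{thm}\label{main}
Consider any RIFS and any gauge $G$.
\begin{itemize}
\item[(1)] For typical $\omega\in\Omega$,
\[
\cH^G(F_\omega)=\lim_{k\to\infty}\,\inf_{u\in\Omega}\cH^G(F_{\omega|_ku})
\quad\text{and}\quad
\cP^G(F_\omega)=\lim_{k\to\infty}\,\sup_{u\in\Omega}\cP^G(F_{\omega|_ku}).
\]
\item[(2)] Typically $\cH^G(F_\omega)=0$ if and only if $\inf_u\cH^G_\infty(F_u)=0$.
\item[(3)] Typically $\cP^G(F_\omega)=\infty$ if and only if $\sup_u\cP^G_\delta(F_u)=\infty$ for all $\delta>0$. In this case, for typical $\omega$, no non-empty relatively open subset of $F_\omega$ has $\sigma$-finite $\cP^G$-measure.
\end{itemize}
\end{thm}

We prove this in Section \ref{mainproof}. Since $\cH^G_\infty\leq\cH^G$ and $\cP^G\leq\cP^G_\delta$, parts (2) and (3) contain the statements on measure in Theorem \ref{old}, with the doubling condition removed. Part (1) gives the value in all the remaining cases. It shows, for instance, that the typical Hausdorff measure is infimal exactly when $\inf_u\cH^G(F_{wu})$ is independent of the word $w$, and similarly for packing measure.

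The next result takes the place of the Feng--Hua--Wen theorem. Let $\mathcal{K}$ be the compact space of closed subsets of $K$, with $\emptyset$ as an isolated point. For $E,F\in\mathcal{K}$, let $\cQ^G_\delta(F,E)$ be the supremum of the weights of those $\delta$-packings of $F$ which \emph{avoid} $E$, meaning that $d(x_i,E)>r_i$ for all $i$. Put
\[
\Phi^G_\delta(F)=\inf_{E\in\mathcal{K}}\big(\cP^G_\delta(E)+\cQ^G_\delta(F,E)\big).
\]

\begin{prop}\label{formula}
For every gauge $G$ and every $\delta>0$, the function $\Phi^G_\delta$ is lower semicontinuous on $\mathcal{K}$ and satisfies $\Phi^G_\delta\geq\cP^G$. If $F\in\mathcal{K}$ and $\cP^G_0(F)<\infty$, then $\cP^G(F)=\lim_{\delta\to0}\Phi^G_\delta(F)$.
\end{prop}

The local extrema in Theorem \ref{main} (1) cannot be replaced by global ones. In fact, positive and finite global extrema impose only the trivial constraint on the typical value.

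\begin{thm}\label{sharp}
Let $0<a\leq b\leq c<\infty$. There is a RIFS, whose maps have pairwise disjoint images, for which the infimal, typical and supremal values of $\cH^1(F_\omega)$ are $a$, $b$ and $c$. Also, every continuous function $\Omega\to(0,\infty)$ equals $\omega\mapsto\cH^1(F_\omega)$ for some RIFS with disjoint images. Both statements hold with $\cP^1$ in place of $\cH^1$.
\end{thm}

This is proved in Section \ref{sharpproof}. Section \ref{examples} contains a non-extremal example on the line, and shows that the statements about packing measure in Theorem \ref{main} are false for general contractions.

\subsection{Results in the self-similar setting}\label{ss}

Suppose now that the maps are similarities of $\R^n$, and write $\Lip(\phi)$ for the contraction ratio of $\phi$. Let
\[
h=\inf_u\dimH F_u\qquad\text{and}\qquad p=\sup_u\dimP F_u
\]
be the typical Hausdorff and packing dimensions.

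\begin{thm}\label{implicit}
For every RIFS of similarities,
\[
h=\inf_u\lbd F_u\qquad\text{and}\qquad p=\sup_w\dimH F_{w^\infty}.
\]
In particular, the typical Hausdorff and lower box dimensions agree.
\end{thm}

Define $s(w)$ by $\sum_{\phi\in\I_w}\Lip(\phi)^{s(w)}=1$, and put
\[
\underline{s}=\inf_{k\geq1}\,\min_{w\in D^k}s(w),\qquad
\overline{s}=\inf_{k\geq1}\,\max_{w\in D^k}s(w).
\]
The RIFS has \emph{no exact overlaps} if $\#\I_w=\prod_j\#\I_{w_j}$ for all $w$. In that case the sum defining $s(w)$ factorises, so $\underline{s}=\min_{i\in D}s(i)$ and $\overline{s}=\max_{i\in D}s(i)$.

\begin{thm}\label{line}
Consider a RIFS of maps $x\mapsto r_ax+t_a$ of $\R$, with arbitrary real translations $t_a$. Assume one of the following.
\begin{itemize}
\item[(A)] For some $\lambda\in(0,1)$, every $|r_a|$ is an integer power of $\lambda$.
\item[(B)] Every $r_a$ is algebraic and there are no exact overlaps.
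\end{itemize}
Then, for typical $\omega$,
\begin{align*}
\dimH F_\omega=\lbd F_\omega&=\min\{1,\underline{s}\}=\inf_w\dimH F_{w^\infty},\\
\dimP F_\omega=\ubd F_\omega&=\min\{1,\overline{s}\}=\sup_w\dimH F_{w^\infty}.
\end{align*}
For every $\omega$, all four dimensions lie between these two values.
\end{thm}

In case (A) nothing is assumed about the overlaps or about the arithmetic of $\lambda$. We prove Theorem \ref{implicit} in Section \ref{implicitproof} and Theorem \ref{line} in Sections \ref{algebra}--\ref{lineproof}.

\section{Proofs}

In Sections \ref{prelim}--\ref{mainproof} the gauge is fixed and is dropped from the notation.

\subsection{Preliminary observations}\label{prelim}

The set functions $\cP_\delta$ and $\cP_0$ are monotone and finitely subadditive. Packings are finite and are defined by strict inequalities, so their centres may be moved slightly. Hence $\cP_\delta(E)=\cP_\delta(\overline{E})$, the function $\cP_\delta$ is lower semicontinuous on $\mathcal{K}$, and $\cQ_\delta$ is lower semicontinuous on $\mathcal{K}\times\mathcal{K}$. The pre-measure $\cP_0$ is additive on sets at positive distance, and $\cP$ is a Borel measure with $\cP\leq\cP_0$.

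An open cover of a compact set also covers all nearby compact sets, so $\cH_\delta$ is upper semicontinuous on $\mathcal{K}$. Since $G$ is continuous, $\cH_\infty$ may be computed with arbitrary covers, and so it is not increased by contractions.

We also use Baire's theorem that a semicontinuous function $\Omega\to[0,\infty]$ is continuous at each point of a residual set, see \cite[Chapter 7]{Ox}.

\subsection{Proof of Proposition \ref{formula}}

The infimum of a jointly lower semicontinuous function over a compact parameter space is lower semicontinuous. This applies to $\Phi_\delta$.

Given $E,F\in\mathcal{K}$ and $\eta>0$, write $F^\eta=\{x\in F:d(x,E)\geq\eta\}$. Packings of $F^\eta$ with radii less than $\eta$ avoid $E$, so $\cP(F^\eta)\leq\cP_0(F^\eta)\leq\cQ_\delta(F,E)$. Letting $\eta\to0$ gives $\cP(F\setminus E)\leq\cQ_\delta(F,E)$. As $\cP(E)\leq\cP_\delta(E)$, we obtain $\cP(F)\leq\Phi_\delta(F)$.

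Now assume $\cP_0(F)<\infty$. On the compact subsets of $F$, the function $\cP_0$ is a content: it is finite, monotone, subadditive, and additive on disjoint sets. By the extension theorem for contents \cite[Section 53]{Ha}, there is a finite Borel measure $\nu$ on $F$ such that
\[
\nu(U)=\sup\{\cP_0(C):C\subseteq U\text{ compact}\}
\]
for every relatively open $U\subseteq F$. We claim that, for non-empty closed $E\subseteq F$,
\begin{equation}\label{avoid}
\lim_{\delta\to0}\cQ_\delta(F,E)\leq\nu(F\setminus E).
\end{equation}

Let $q(\eta)$ be the supremum of the weights of packings of $F$ all of whose members $(y,\rho)$ satisfy $\rho<d(y,E)<\eta$. Then $\cQ_\delta(F,E)\leq\cP_\delta(F^\eta)+q(\eta)$ and $\cP_0(F^\eta)\leq\nu(F\setminus E)$. So it suffices to show that $q(\eta)\to0$ as $\eta\to0$.

If not, there is $a>0$ with $q(\eta)>a$ for all $\eta$. Take any $\delta$-packing $\{(x_i,r_i)\}$ of $F$ avoiding $E$, and choose $\eta\leq\delta$ with $2\eta<d(x_i,E)-r_i$ for all $i$. Whenever $\rho<d(y,E)<\eta$, we have
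\[
d(x_i,y)\geq d(x_i,E)-d(y,E)>r_i+\eta>r_i+\rho.
\]
We may therefore adjoin a packing of weight greater than $a$ and still have a $\delta$-packing avoiding $E$. Repeating this gives $\cP_\delta(F)=\infty$ for every $\delta$, a contradiction. This proves (\ref{avoid}).

Finally, let $\varepsilon>0$ and write $F=\bigcup_iC_i$, where the $C_i$ are non-empty and closed and $\sum_i\cP_0(C_i)\leq\cP(F)+\varepsilon$. For large $n$, the set $E=C_1\cup\dots\cup C_n$ satisfies $\nu(F\setminus E)\leq\varepsilon$. Hence
\[
\lim_{\delta\to0}\Phi_\delta(F)\leq\cP_0(E)+\nu(F\setminus E)\leq\cP(F)+2\varepsilon.
\]
Since $\varepsilon$ is arbitrary, the proof is complete. \hfill\qed

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

The `only if' statements in (2) and (3) are immediate. For the converses we use the scheme of open dense sets from \cite{F}. The new point is (\ref{compare}), which compares two images of a set without changing any radius.

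\medskip\noindent\emph{Proof of (2).} By (\ref{inv}), $\cH_\infty(F_{wu})\leq\#\I_w\cdot\cH_\infty(F_u)$. If the infimum in (2) is zero, the open sets $\{\omega:\cH_\infty(F_\omega)<1/m\}$ are therefore dense. On their intersection $\cH_\infty(F_\omega)=0$. This gives $\cH(F_\omega)=0$, because a cover with sum less than $G(\delta)$ is a $\delta$-cover.

\medskip\noindent\emph{Proof of (3).} Assume that $\sup_u\cP_\delta(F_u)=\infty$ for all $\delta$, and let $M=\max_i\#\I_i$. Let $\phi$ be any finite composition of maps of the RIFS. Since $\phi$ is bi-Lipschitz, there is $n$ such that every composition $\psi$ of $n$ maps satisfies
\[
d(\psi(x),\psi(y))\leq d(\phi(x),\phi(y))\qquad(x,y\in K).
\]
If $\{(\psi(x_i),r_i)\}$ is a packing, then so is $\{(\phi(x_i),r_i)\}$. Thus $\cP_\delta(\psi(E))\leq\cP_\delta(\phi(E))$ for every $E$, and (\ref{inv}) gives
\begin{equation}\label{compare}
\cP_\delta(F_u)\leq M^n\,\cP_\delta\big(\phi(F_{\sigma^nu})\big)\qquad(u\in\Omega).
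\end{equation}
Consequently $\sup_u\cP_\delta(\phi(F_u))=\infty$ for every $\phi$ and every $\delta$.

The set $U_{\phi,m}=\{u:\cP_{1/m}(\phi(F_u))>m\}$ is open. It is also dense: given a word $w$, pick $\chi\in\I_w$, note that $\phi(F_{wu})\supseteq\phi\circ\chi(F_u)$, and apply the previous paragraph to $\phi\circ\chi$. As $\sigma$ is continuous and open, the countable intersection
\[
R=\bigcap_{k,\phi,m}\sigma^{-k}U_{\phi,m}
\]
is residual.

Let $\omega\in R$. Each non-empty relatively open $V\subseteq F_\omega$ contains a set $\phi(F_{\sigma^k\omega})$, so $\cP_0(V)=\infty$. If such a $V$ had $\sigma$-finite packing measure, it would be covered by countably many closed sets of finite pre-measure. By the Baire category theorem, one of these would contain a non-empty relatively open subset of $V$, which is impossible.

\medskip\noindent\emph{Proof of (1).} Both limits exist by monotonicity. Taking $u=\sigma^k\omega$ shows that the first is at most $\cH(F_\omega)$ and the second is at least $\cP(F_\omega)$.

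A typical $\omega$ is a point of continuity of all the functions $u\mapsto\cH_{1/m}(F_u)$ and $u\mapsto\Phi_{1/m}(F_u)$. For such $\omega$ and all $m$,
\begin{align*}
\lim_k\inf_u\cH(F_{\omega|_ku})&\geq\lim_k\inf_u\cH_{1/m}(F_{\omega|_ku})=\cH_{1/m}(F_\omega),\\
\lim_k\sup_u\cP(F_{\omega|_ku})&\leq\lim_k\sup_u\Phi_{1/m}(F_{\omega|_ku})=\Phi_{1/m}(F_\omega).
\end{align*}
Let $m\to\infty$. The first line gives the formula for Hausdorff measure. If every attractor has finite pre-measure, the second line and Proposition \ref{formula} give the formula for packing measure. If some attractor has infinite pre-measure, then typically $\cP(F_\omega)=\infty$ by (3), and both sides of the formula are infinite. \hfill\qed

\subsection{Proof of Theorem \ref{sharp}}\label{sharpproof}

Let $g$ be any function from the finite words over $D$, including the empty word, to $[a,c]$. Fix an integer $M>2c/a$. We construct a RIFS with disjoint images such that, for all $\omega$,
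\begin{equation}\label{realise}
\cH^1(F_\omega)=\liminf_n g(\omega|_n),\qquad \cP^1(F_\omega)=2M\limsup_n g(\omega|_n).
\end{equation}
This suffices. For the first statement take $N=2$, and put $g=a$ on the non-empty words $1\cdots1$, $g=c$ on the non-empty words $2\cdots2$, and $g=b$ elsewhere. For a continuous function $f$ take $g(w)=f(w1^\infty)$. For packing measure, divide the metric by $2M$.

Let $K=(D\times\{1,\dots,M\})^{\mathbb{N}}$. If the longest common prefix of $x\neq y$ has length $n$ and its $D$-coordinates spell $w$, put $d(x,y)=g(w)M^{-n}$. Lengthening the prefix by one letter multiplies this number by less than $1/2$, so $(K,d)$ is a compact ultrametric space. Let $\I_i$ consist of the $M$ maps which prepend a letter $(i,j)$. They multiply distances by factors between $a/(cM)$ and $1/2$.

The attractor $F_\omega$ is the set of sequences with $D$-coordinates $\omega$. Its cylinders of level $n$ have diameter $\Delta_n=g(\omega|_n)M^{-n}$, and they have mass $M^{-n}$ for the uniform measure $\mu$. Every subset of $F_\omega$ with at least two points lies in a cylinder of the same diameter. The first formula in (\ref{realise}) follows.

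If $\Delta_{n+1}\leq r<\Delta_n$, a closed ball of radius $r$ in $F_\omega$ is a cylinder $C$ of level $n+1$, and $2r\leq2Mg(\omega|_n)\mu(C)$. The balls of a packing are disjoint, so $\cP^1_0(F_\omega)\leq2M\limsup_ng(\omega|_n)$.

For the reverse inequality, let $0<\beta<\limsup_ng(\omega|_n)$ and let $E\subseteq F_\omega$ be closed. We pack $E$ in stages. At each stage choose a large $n$ with $r_n:=\beta M^{-n}<\Delta_n$. In each cylinder of level $n$ which meets the remaining part of $E$, choose one remaining point $x$, add $(x,r_n)$ to the packing, and remove the cylinder of level $n+1$ containing $x$.

Centres from one stage are at distance at least $\Delta_{n-1}>2r_n$. Later centres are at distance at least $\Delta_n$ from these, so we get a packing provided that all later radii are less than $\Delta_n-r_n$. The removed cylinders are disjoint, and those of a given stage have total mass at least $1/M$ times the mass of what remained of $E$. The remaining mass therefore tends to zero. Each pair contributes $2M\beta$ times the mass of its cylinder, so $\cP^1_0(E)\geq2M\beta\mu(E)$. Hence $\cP^1(F_\omega)\geq2M\beta$. \hfill\qed

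\subsection{Proof of Theorem \ref{implicit}}\label{implicitproof}

We adapt Falconer's implicit method \cite{Fa}. Rescale so that $|K|\leq1$, and let $\theta$ be the least contraction ratio. For $\delta\in(0,1)$, let $M_\delta(u)$ be the largest size of a subset of $F_u$ with mutual distances greater than $3\delta$. For each point of such a subset, choose $k$ and $\phi\in\I_{u|_k}$ such that the point lies in $\phi(F_{\sigma^ku})$ and $\theta\delta<\Lip(\phi)\leq\delta$. The resulting $M_\delta(u)$ sets $\phi(K)$ are more than $\delta$ apart, and $k=O(1+\log(1/\delta))$.

Let $0<s<\inf_u\lbd F_u$. Each $u$ admits a $\delta$ with $M_\delta(u)\geq(\theta\delta)^{-s}$, and the same $\delta$ works near $u$. By compactness we may take $\delta$ from a finite set, with least element $\delta_0$. Starting from any $F_\omega$, select pieces $\phi(F_{\sigma^k\omega})$ as above and repeat the selection inside each piece, dividing mass equally at each step. This defines a probability measure $\mu$ on $F_\omega$ which gives a piece of ratio $r$ mass at most $r^s$. The children of that piece are more than $\delta_0r$ apart. Considering the last piece containing $U\cap\operatorname{supp}\mu$, we get $\mu(U)\leq(|U|/\delta_0)^s$ for every $U$. So $\dimH F_\omega\geq s$, and the first formula follows.

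Let $0<s<s'<p$. For some $u$ we have $M_\delta(u)\geq\delta^{-s'}$ for arbitrarily small $\delta$. If such a $\delta$ is small enough, at least $(\theta\delta)^{-s}$ of the selected maps have the same $k$. They form a strongly separated subsystem of $\I_w$, where $w=u|_k$, with similarity dimension at least $s$. Hence $s\leq\dimH F_{w^\infty}\leq p$. \hfill\qed

\subsection{Algebraic lemmas}\label{algebra}

From now on (A) or (B) holds, and logarithms have base $2$. We use the expansion
\begin{equation}\label{expand}
S_{a_1}\circ\cdots\circ S_{a_k}(0)=\sum_{j=1}^kr_{a_1}\cdots r_{a_{j-1}}t_{a_j},
\qquad S_a(x)=r_ax+t_a.
\end{equation}
Let $T_n$ be the finite set of numbers $\phi(0)$, where $\phi$ runs over all compositions with $\Lip(\phi)\geq4^{-n}$, including the identity. These compositions have length $O(n)$, and the sets $T_n$ are uniformly bounded. For a set $T\subseteq\R$, write $T^{+J}=T+\dots+T$, with $J$ summands.

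\begin{lma}\label{sumset}
There is $C$ such that $\log\#T_n^{+J}\leq Cn\log(J+1)$ for all $n,J\geq1$.
\end{lma}

\begin{proof}
In case (A), each element of $T_n^{+J}$ is a combination of $O(n)$ fixed numbers $\lambda^jt_a$ with integer coefficients in $[-J,J]$.

In case (B), choose a positive integer $Q$ such that all $Qr_a$ are algebraic integers, and let $l=O(n)$ bound the lengths of the compositions. Each element of $T_n^{+J}$ has the form $Q^{-l}\sum_a\alpha_at_a$, where the $\alpha_a$ are integers of a fixed number field whose conjugates have modulus at most $J2^{O(n)}$. There are at most $(J2^n)^{O(1)}$ such integers.
\end{proof}

The next lemma is a variant of Lenstra's gap principle for lacunary polynomials \cite{Le}.

\begin{lma}\label{gap}
Let $\lambda\in(0,1)$ and let $\Gamma\subseteq\R$ be finite. There is $C$ with the following property. If $n\geq1$, $g\geq C\log(n+1)$, $c_j\in\Gamma$ and
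\[
\sum_{0\leq j<n}c_j\lambda^j+\sum_{n+g\leq j\leq l}c_j\lambda^j=0,
\]
then the first sum is zero.
\end{lma}

\begin{proof}
The span of $\Gamma$ over $\mathbb{Q}(\lambda)$ has a basis in which all elements of $\Gamma$ have coordinates in $\Z[\lambda]$. Working one coordinate at a time, we may assume that $\Gamma\subseteq\Z[\lambda]$. If $\lambda$ is transcendental, the two sums involve different powers of $\lambda$ as soon as $g$ exceeds the degrees of the elements of $\Gamma$, and we are done.

If $\lambda$ is algebraic, put
\[
z=\sum_{j<n}c_j\lambda^{j-n}=-\sum_{j\geq n+g}c_j\lambda^{j-n}.
\]
For a place $v$ of $\mathbb{Q}(\lambda)$, let $\tau_v=\max\{1,\max_{c\in\Gamma}|c|_v\}$. This is $1$ for all but finitely many $v$. Use the first expression for $z$ when $|\lambda|_v\geq1$ and the second otherwise. At finite places we get $|z|_v\leq\tau_v$. At infinite places we get $|z|_v\leq n\tau_v$ or $|z|_v\leq\tau_v|\lambda|_v^g/(1-|\lambda|_v)$, respectively. The given real embedding is of the second kind. If $z\neq0$, the product formula therefore gives $1\leq C'n^{\deg\lambda}\lambda^g$, where $C'$ depends only on $\lambda$ and $\Gamma$. This is false when $C$ is large.
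\end{proof}

\begin{lma}\label{free}
Let $\varepsilon>0$. For all large $k$ there are non-empty sets $\J_w\subseteq\I_w$, $w\in D^k$, such that the maps of $\J_w$ have a common derivative $\rho_w$,
\[
\#\J_w\geq|\rho_w|^{-(s(w)-\varepsilon)},
\]
and the RIFS $(\J_w)_{w\in D^k}$ has no exact overlaps.
\end{lma}

\begin{proof}
We split $\I_w$ into $k^{O(1)}$ classes, each with a common derivative, and let $\J_w$ be a class maximising $\sum\Lip(\phi)^{s(w)}$. Then $\#\J_w\geq k^{-O(1)}|\rho_w|^{-s(w)}$. This gives the required bound, since $|\rho_w|$ is exponentially small in $k$. In case (B) it is enough to classify by the derivative.

In case (A), let $\Gamma$ be the difference set of $\{0\}\cup\{\pm t_a\}_a$. Choose an integer $g=O(\log k)$ which is admissible in Lemma \ref{gap} whenever $\lambda^n$ is the ratio of a composition of at most $k$ maps. Write each element of $\I_w$ as a composition in one fixed way, and classify by the derivative and by the last $g$ factors.

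Suppose that $\phi_1\circ\cdots\circ\phi_l=\phi'_1\circ\cdots\circ\phi'_l$, where $\phi_j$ and $\phi'_j$ belong to the same set $\J_w$ for each $j$. Then $\phi_1=\psi\circ\chi$ and $\phi'_1=\psi'\circ\chi$, where $\chi$ has $g$ factors and $\psi,\psi'$ have the same derivative $\pm\lambda^n$. Evaluate at $0$, expand by (\ref{expand}) and subtract. The terms coming from $\chi$ cancel. What is left is a relation as in Lemma \ref{gap}, whose first sum is $\psi(0)-\psi'(0)$. Thus $\phi_1=\phi'_1$, and by induction $\phi_j=\phi'_j$ for all $j$.
\end{proof}

\subsection{Entropy lemmas}

Write $H$ for Shannon entropy. For a bounded real random variable $X$, $r>0$ and $t\in\Z$, put
\[
H(X;r)=\int_0^1H(\lfloor X/r+a\rfloor)\,da,\qquad e_t(X)=H(X;2^{-t})-H(X;2^{1-t}).
\]
The following facts are standard, see \cite[Section 2.2]{Va}. The quantity $H(X;r)$ differs from $H(\lfloor X/r\rfloor)$ by at most $1$, and changes by $O(1)$ when $r$ changes by a bounded factor. The function $e_t$ takes values in $[0,1]$, is translation invariant, and is concave in the law. Hence
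\begin{equation}\label{conv}
e_t(X+Y)\geq e_t(X)\qquad\text{for independent }X,Y.
\end{equation}
If $X$ takes finitely many values, then $\sum_te_t(X)\leq H(X)$ by telescoping.

A \emph{pair} is the uniform measure on two points, and its \emph{gap} is the distance between them. Say that $X$ \emph{contains pairs of mass $\kappa$ with gaps in $I$} if its law dominates $\kappa$ times a convex combination of pairs with gaps in $I$. For finitely valued $X$, let $c_\ell(X)$ be the largest such $\kappa$ when $I=[2^{-\ell},2^{1-\ell})$. A pair with gap $v\leq r$ has $H(\,\cdot\,;r)=v/r$, so concavity gives
\begin{equation}\label{ce}
c_\ell(X)\leq4e_{\ell-1}(X).
\end{equation}

We quote the central estimate from the solution of the exact overlaps conjecture. For a stronger inequality and for another proof, see \cite[Theorem 1.3]{KK} and \cite[Theorem 3.4]{R2}.

\begin{lma}[{\cite[Lemma 3.2]{OA}}]\label{pairs}
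For each integer $J\geq1$ there is $C_J<\infty$ such that, for every random variable $Z$ with values in a finite set $T\subseteq\R$ and every $m\in\Z$,
\[
J\big(H(Z)-H(\lfloor2^mZ\rfloor)\big)\leq\log\#T^{+J}+C_J\sum_{\ell\geq m-1}c_\ell(Z).
\]
\end{lma}

In \cite{OA}, the pairs supplied by this lemma are played against an entropy deficit which a self-similar measure of dimension less than one has at \emph{every} scale. For an arbitrary $\omega$ no such uniform deficit is available. Different blocks of $\omega$ might also place their pairs at different depths, in such a way that all the pairs fall on a sparse set of scales with no deficit. The next lemma is the new ingredient which excludes this: up to a small error, one profile of depths serves all blocks.

\begin{lma}\label{profile}
For each $\varepsilon>0$ there is $L\geq1$ with the following property. For every $n\geq1$ there is $b_n:\Z\to[0,\infty)$ such that $\sum_\ell b_n(\ell)\leq Ln$ and
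\[
\sum_\ell\big(c_\ell(Z)-b_n(\ell)\big)_+\leq\varepsilon n
\]
for every random variable $Z$ with values in $T_n$.
\end{lma}

\begin{proof}
Start with $b_n=0$. Whenever some $Z$ violates the displayed inequality, replace $b_n(\ell)$ by $\max\{b_n(\ell),c_\ell(Z)\}$ for all $\ell$. Suppose that this has been done $J\geq1$ times, using $Z_1,\dots,Z_J$, which we take to be independent. By (\ref{ce}), (\ref{conv}) and Lemma \ref{sumset},
\[
J\varepsilon n\leq\sum_\ell b_n(\ell)\leq4\sum_\ell e_\ell(Z_1+\dots+Z_J)\leq4Cn\log(J+1).
\]
So the process stops after a number of steps bounded independently of $n$. The same inequality then bounds $\sum_\ell b_n(\ell)/n$.
\end{proof}

Finally, many independent pairs force nearly full entropy. This use of the central limit theorem goes back to \cite{Ho}, and it underlies the variance summation in \cite{KK}.

\begin{lma}\label{clt}
Let $\theta,\gamma\in(0,1)$. There is $b_0$ such that for each integer $b\geq b_0$ there is $\Lambda_b$ with the following property. Let $t\in\Z$, and let $Y_1,\dots,Y_q$ be independent bounded variables such that $Y_i$ contains pairs of mass $\kappa_i$ with gaps in $[\theta2^{-t},2^{1-t}]$. If $\sum_i\kappa_i\geq\Lambda_b$, then $e_{t-b}(Y_1+\dots+Y_q)\geq1-\gamma$.
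\end{lma}

\begin{proof}
By scaling we may take $t=0$. The number $e_0(X)$ is the conditional entropy of the unit cell of $X$ given its cell of length $2$, averaged over translations of the two nested grids. Binary entropy at $u$ is at least $2\min\{u,1-u\}$, so
\[
e_0(X)\geq\int_\R\min\big\{\mathbb{P}(y-1\leq X<y),\ \mathbb{P}(y\leq X<y+1)\big\}\,dy.
\]
Choose $V$ so large that this integral exceeds $1-\gamma/2$ for a Gaussian of variance $V$.

From any $n_b=\lceil4^{b+1}V/\theta^2\rceil$ independent pairs with gaps in $[\theta,2]$, we can select some whose sum $W$ has variance in $[4^bV,4^bV+1]$. As $b\to\infty$, the variable $2^{-b}(W-\mathbb{E}W)$ converges in law to that Gaussian, however the pairs are chosen. By Fatou's lemma there is $b_0$ such that $e_{-b}(W)\geq1-\gamma/2$ for all $b\geq b_0$ and all choices of pairs.

Now write the law of each $Y_i$ as a mixture of pairs, of total weight $\kappa_i$, and a remainder. Choose the components independently. By Chebyshev's inequality, if $\Lambda_b$ is large, then at least $n_b$ pairs are chosen with probability at least $1-\gamma/2$. Concavity and (\ref{conv}) give the lower bound $(1-\gamma/2)^2\geq1-\gamma$.
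\end{proof}

\subsection{Proof of Theorem \ref{line}}\label{lineproof}

\begin{prop}\label{core}
Let $\varepsilon$ and $k$ be as in Lemma \ref{free}, and let $0<s\leq1$. If $\omega$ is a concatenation of words $w\in D^k$ with $s(w)\geq s+\varepsilon$, then $\lbd F_\omega\geq s$.
\end{prop}

We first deduce the theorem. Applying the proposition to all $\omega$, letting $\varepsilon\to0$ and using Theorem \ref{implicit}, we get
\[
\min\{1,\underline{s}\}\leq\inf_u\lbd F_u=h\leq\inf_w\dimH F_{w^\infty}\leq\min\{1,\underline{s}\}.
\]
Applying it to $w^\infty$, where $w$ maximises $s(w)$ over $D^k$, gives $p\geq\min\{1,\overline{s}\}$. Conversely, the natural covers show that $\dimH F_u\leq\max_{w\in D^k}s(w)$ for all $u$ and $k$. So $p\leq\min\{1,\overline{s}\}$ by Theorem \ref{implicit}. Together with Theorem \ref{old}, this proves Theorem \ref{line}.

\begin{proof}[Proof of Proposition \ref{core}]
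Steps 2 and 4 below follow the plan of \cite{OA}. Steps 1 and 3 replace its use of self-similarity.

Let the system $\J_w$ attached to the $j$th word of $\omega$ have derivative $\rho_j$. Let $\xi_j$ be uniformly distributed on its translation parts, independently for different $j$. Put $R_j=\rho_1\cdots\rho_{j-1}$ and $\theta=\min_j|\rho_j|$. Then $X=\sum_jR_j\xi_j$ takes values in $F_\omega$.

For an integer $x\geq0$, let $j(x)$ be the least $j$ with $|R_j|\leq2^{-x}$, so that $\theta2^{-x}\leq|R_{j(x)}|\leq2^{-x}$. To the interval $[x,x+n)$ attach the variables
\[
Y_{x,n}=\sum_{j(x)\leq j<j(x+n)}R_j\xi_j,\qquad Z_{x,n}=Y_{x,n}/R_{j(x)}.
\]
Disjoint intervals give independent summands $Y_{x,n}$ of $X$. For $n\geq\log(1/\theta)$, the variable $Z_{x,n}$ takes values in $T_n$. Since the subsystem has no exact overlaps,
\begin{equation}\label{full}
H(Z_{x,n})=\sum_{j(x)\leq j<j(x+n)}H(\xi_j)\geq sn-O(1).
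\end{equation}
Here and below, implied constants are independent of $x$ and $n$.

\medskip\noindent\emph{Step 1: averaging over scales.} Suppose that $\lbd F_\omega<s$, and put $f(t)=e_t(X)$. The sum $f(1)+\dots+f(\tau)$ is at most $H(X;2^{-\tau})$. Up to $O(1)$, this is at most the logarithm of the $2^{-\tau}$-covering number of $F_\omega$. So there are $\gamma>0$ and $\tau_i\to\infty$ such that the average of $f$ over $\{1,\dots,\tau_i\}$ is at most $s-4\gamma$.

Taking limits of averages over these intervals along a non-principal ultrafilter gives a positive, translation invariant linear functional $\M$ on the bounded functions on $\Z$. It satisfies $\M1=1$ and $\M f\leq s-4\gamma$. We write $\M(A)$ for $\M\mathbf{1}_A$. Put
\[
f_n(x)=\frac1n\sum_{t=1}^nf(x+t).
\]
Translation is unitary on the Hilbert space obtained from the seminorm $\|g\|=(\M g^2)^{1/2}$. By von Neumann's ergodic theorem, $f_n$ converges there to an invariant vector. Hence
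\begin{equation}\label{mean}
\sup_{\ell\in\Z}\|f_n-f_m(\,\cdot+\ell)\|\to0\qquad\text{as }m,n\to\infty.
\end{equation}
Let $n'=\lceil(1+\gamma)n\rceil$ and $A_n=\{x\geq0:f_{n'}(x)\leq s-3\gamma\}$. Markov's inequality gives $\M(A_n)\geq\gamma$.

\medskip\noindent\emph{Step 2: finding pairs.} Let $x\in A_n$. Since $|Y_{x,n}|=O(2^{-x})$, it follows from (\ref{conv}) that
\begin{align*}
H(\lfloor2^{n'}Z_{x,n}\rfloor)&\leq\sum_{t=1}^{n'}e_{x+t}(Y_{x,n})+O(1)\\
&\leq n'f_{n'}(x)+O(1)\leq(s-2\gamma)n+O(1).
\end{align*}
Fix $J$ with $C\log(J+1)\leq\gamma J$, where $C$ is from Lemma \ref{sumset}. By (\ref{full}) and Lemma \ref{pairs}, there is $\beta>0$ such that, for all large $n$,
\begin{equation}\label{many}
\sum_{\ell\in W_n}c_\ell(Z_{x,n})\geq\beta n\qquad(x\in A_n).
\end{equation}
Here $W_n=\{n'-1,\dots,\ell_n\}$, where $\ell_n\geq n'$ is chosen so that distinct points of $T_n$ are more than $2^{-\ell_n}$ apart. Note that $\ell_n$ does not depend on $x$.

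\medskip\noindent\emph{Step 3: many pairs fall on scales with an entropy deficit.} Take $L$ and $b_n$ from Lemma \ref{profile}, with $\beta\gamma/4$ in place of $\varepsilon$. By (\ref{mean}) we may fix $m$ such that, for all large $n$,
\[
\sup_\ell\|f_{n'}-f_m(\,\cdot+\ell)\|^2\leq\frac{\beta\gamma^3}{4L}.
\]
Take an integer $b_0$ as in Lemma \ref{clt}, and put
\[
\Lambda=\max_{b_0\leq b<b_0+m}\Lambda_b,\qquad B=\{t\in\Z:f_m(t-b_0-m)\geq1-\gamma\}.
\]
If $x\in A_n$ and $x+\ell\in B$, then $f_m(x+\ell-b_0-m)-f_{n'}(x)\geq\gamma$, because $s\leq1$. Chebyshev's inequality therefore gives
\[
\M\big(A_n\cap(B-\ell)\big)\leq\frac{\beta\gamma}{4L}\qquad(\ell\in\Z).
\]
By (\ref{many}) and Lemma \ref{profile}, each $x\in A_n$ satisfies
\[
\sum_{\ell\in W_n}c_\ell(Z_{x,n})\mathbf{1}_{B^c}(x+\ell)\geq\beta n-\frac{\beta\gamma n}{4}-\sum_{\ell\in W_n}b_n(\ell)\mathbf{1}_B(x+\ell).
\]
The left side is non-negative for all $x\geq0$, so its mean is at least $\beta\gamma n-\beta\gamma n/4-\beta\gamma n/4$. Define
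\[
g_n(t)=\frac1n\sum_{\ell\in W_n}c_\ell(Z_{t-\ell,n})\qquad(t\geq\ell_n),
\]
and $g_n(t)=0$ for other $t$. Translating each of the finitely many terms separately, we conclude that
\begin{equation}\label{gain}
\M(g_n\mathbf{1}_{B^c})\geq\beta\gamma/2\qquad\text{for all large }n.
\end{equation}

\medskip\noindent\emph{Step 4: adding over block lengths.} Fix an integer $q>2\Lambda/(\beta\gamma)$. Choose large $n_1,\dots,n_q$ with $\gamma n_{i+1}\geq\ell_{n_i}+1$, and let $t\geq\ell_{n_q}$. For each $i$ there is a residue class modulo $n_i$ such that the sum of $c_\ell(Z_{t-\ell,n_i})$ over those $\ell\in W_{n_i}$ in the class is at least $g_{n_i}(t)$. The corresponding intervals $[t-\ell,t-\ell+n_i)$ are disjoint. They lie in $[t-\ell_{n_i},\,t-\gamma n_i+1)$, so they are also disjoint for different $i$.

The selected variables $Y_{t-\ell,n_i}$ are thus independent summands of $X$. Each contains pairs of mass $c_\ell(Z_{t-\ell,n_i})$ with gaps in $[\theta2^{-t},2^{1-t}]$. If $\sum_ig_{n_i}(t)\geq\Lambda$, then Lemma \ref{clt} and (\ref{conv}) give $f(t-b)\geq1-\gamma$ for $b_0\leq b<b_0+m$, and so $t\in B$. Therefore $\sum_ig_{n_i}(t)\mathbf{1}_{B^c}(t)\leq\Lambda$ for all large $t$. Applying $\M$ and using (\ref{gain}) gives $q\beta\gamma/2\leq\Lambda$, contrary to the choice of $q$.
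\end{proof}

\section{Examples}\label{examples}

\subsection{No typical value of the measure}

On $K=[0,2]$, let $\I_i=\{x\mapsto(x+j)/2:j=0,\dots,i\}$ for $i=1,2$. The intervals $[0,\sum_n\omega_n2^{-n}]$ satisfy (\ref{inv}), so they are the attractors. Thus
\[
\cH^1(F_\omega)=\cP^1(F_\omega)=\sum_n\omega_n2^{-n}.
\]
Each value in $[1,2]$ is taken at most twice. So even for similarities of the line, the typical measures need be neither constant nor extremal.

\subsection{Contractions which are not bi-Lipschitz}

On $K=[0,1]$, let $U(x)=(x+3)/4$ and $S_j(x)=\frac12\min\{x,\frac12\}+\frac j4$ for $j=0,1$. Take $\I_1=\{S_0,S_1,U\}$ and $\I_2=\{U\}$. For $w\in D^k$, the set $F_{w1^\infty}$ contains the interval $U^k([0,\frac12])$. Hence $\sup_u\cP^{1/2}(F_{wu})=\infty$ for every $w$.

A typical $\omega$ contains infinitely many $2$s. Every address in $F_\omega$ other than $UUU\cdots$ then contains some $S_j\circ U$, which is a constant map, so $F_\omega$ is countable. The packing statements of Theorems \ref{old} and \ref{main} all fail for this system.

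\subsection{Typical dimensions outside the deterministic range}

Let $\I_i=\{x\mapsto x/4+a:a\in A_i\}$ for $i=1,2$, so that (A) holds.

First take $A_1=\{0,1\}$ and $A_2=\{0,4\}$. Each system is strongly separated and has dimension $1/2$. If $w\in D^k$ contains the factor $12$ exactly $l$ times, then expansion in base $4$ gives $\#\I_w=3^l2^{k-2l}$. By Theorem \ref{line}, the typical Hausdorff dimension is $\log3/\log16<1/2$.

Next take $A_1=\{0,1,4\}$ and $A_2=\{0,\tau,4\tau\}$, where $\tau$ is any irrational number. Since $\#\I_{11}=\#\I_{22}=8$, both deterministic attractors have dimension at most $3/4$. An alternating word $w\in D^k$ has $\#\I_w=3^k$, so the typical packing dimension is $\log3/\log4>3/4$. Both bounds in \cite[Theorem 2.4]{F} can therefore fail without separation.

\section{Discussion}

We end with the limits of the results above.

\medskip\noindent(1) \emph{Arbitrary ratios.} We expect Theorem \ref{line} to hold for every RIFS of similarities of the line, but we have not proved this. The hypotheses enter only through Lemmas \ref{sumset} and \ref{free}. When there are no exact overlaps, the proof of Lemma \ref{free} works for all ratios, so what is missing in that case is a substitute for the sumset bound in Step 2 and in Lemma \ref{profile}. The difficulty is that blocks coming from different words involve different monomials in the ratios.

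\medskip\noindent(2) \emph{Other random models.} The proof of Theorem \ref{main} (1) uses the maps only to handle infinite pre-measure. It therefore applies to any continuous family of compact subsets of $K$ indexed by a complete metric space, including the $V$-variable and tree-indexed models mentioned in \cite[Section 5]{F}. At a typical parameter the Hausdorff measure is locally infimal, and the packing measure is locally supremal provided that the pre-measure there is finite.

\end{document}
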